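\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\cf}{cf}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\res}{{\restriction}}

\title{S-spaces and large continuum in $\omega_2$ steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the continuum can be any cardinal of
cofinality at least $\aleph_2$ in a model of $\MA_{\aleph_1}$ with no
S-spaces. This gives the main theorem of Dow and Shelah except for its
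additional clause on the full Martin's Axiom, which we do not prove. We
also show that the lemmas used in their proof cannot all be correct.
\end{abstract}
\maketitle

\section{Introduction}

A regular space is called an S-space if it is hereditarily separable and
fails to be Lindel\"of. Examples come from CH \cite{HJ} and from a
Souslin tree \cite{Ru}, and they can coexist with $\MA+\neg$CH \cite{Sz}.
Todor\v{c}evi\'c \cite{To} built a model with no S-spaces, in which
$\mathfrak c=\aleph_2$. Dow and Shelah \cite[Theorem 4.3]{DS} state that,
under GCH and for each regular $\kappa>\aleph_2$, some cardinal preserving
extension has no S-spaces and satisfies
$\mathfrak c=\kappa=\kappa^{<\kappa}$. They add that Martin's Axiom can be
arranged as well. Related consequences of PFA, among them the P-ideal
dichotomy for $\aleph_1$-generated ideals on $\omega_1$, were combined
with large continuum by Asper\'o and Golshani \cite{AG}, using systems of
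models as side conditions.

In Theorem \ref{main} we prove the first assertion of Dow and Shelah for
all such $\kappa$. We also obtain singular values of $\mathfrak c$. In one
respect we fall short of their statement: \emph{our model satisfies
$\MA_{\aleph_1}$ but not the full Martin's Axiom}. Section 5 explains why
we regard that clause as open.

Here is the plan. Dow and Shelah add $\kappa$ cubs, one for each space to
be destroyed, and so must thin out Jensen's poset in order to preserve
$\aleph_2$. We add only $\omega_2$ cubs, by Todor\v{c}evi\'c's original
iteration, and let each cub destroy $\kappa$ spaces at once. Different
spaces are assigned almost disjoint subsets of the cub, and this makes the
product of the corresponding posets ccc. That is the only new idea in the
proof. The iteration follows \cite{Mi,To}. Lemma \ref{trick} adapts
\cite[Lemma 1]{To} to several spaces, and its use of a Cohen real goes back
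to \cite{AS,ARS}. The word ``task'', and the device of postponing the ccc
posets until all the cubs are present, come from \cite{DS}. Sections 2--4
use no result of \cite{DS} or \cite{To}.

\section{Constructing $P_{\omega_2}$}

Start with a model of GCH and a cardinal $\kappa$ with
$\cf(\kappa)\geq\aleph_2$. Force with the countable partial functions from
$\kappa$ to $2$, and call the extension $V$. Cofinalities are unchanged,
and $V$ satisfies CH and $2^{\aleph_1}=\kappa$. The tree $2^{<\omega_1}$
thus has $\aleph_1$ nodes and $\kappa$ branches. So we may fix uncountable
sets $A_i\subset\omega_1$, for $i<\kappa$, any two of which have countable
intersection.

We write $P\subset_c R$ if $P$ is a complete subposet of $R$, and we use
the following standard facts (see \cite{Je}).
\begin{itemize}
\item[(F1)] If $E$ is ccc and $T$ is countably closed, then every countable
sequence of ground model elements in an $E\times T$-extension lies in the
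$E$-extension (Easton's lemma).
\item[(F2)] A ccc poset remains ccc after countably closed forcing, and
after adding any number of Cohen reals.
\item[(F3)] The union of a continuous $\subset_c$-chain of ccc posets is
ccc and has each of them as a complete subposet. A finite support product
is ccc if its finite subproducts are.
\item[(F4)] In a ccc extension, every cub subset of $\omega_1$ contains a
ground model cub. If $f$ is a function in the extension from a ground model
set $X$ to $[X]^{\leq\aleph_0}$, then there is such a function $g$ in the
ground model with $f(x)\subset g(x)$ for all $x$.
\end{itemize}

\begin{definition}
Jensen's poset $\mathscr J$ consists of the pairs $(a,A)$ in which the
\emph{stem} $a$ is a countable closed subset of $\omega_1$ and $A$ is a
cub. We put $(b,B)\leq(a,A)$ if $b$ end-extends $a$,
$b\setminus a\subset A$, and $B\subset A$.
\end{definition}

A descending sequence of conditions $(a_n,A_n)$ has the lower bound
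$(\overline{\bigcup_n a_n},\bigcap_n A_n)$. The stems in a generic filter
form a cub $C$, and $C\setminus D$ is countable for every ground model cub
$D$.

\begin{definition}\label{iteration}
By recursion on $\lambda\leq\omega_2$, let $P_\lambda$ be the set of
functions $p$ such that:
\begin{enumerate}
\item $\dom(p)$ is a countable subset of $\lambda$ with only finitely many
even elements;
\item if $\alpha\in\dom(p)$ is even, then
$p(\alpha)\in\Fn(\omega_1,\omega)$;
\item if $\alpha\in\dom(p)$ is odd, then $p(\alpha)=(\dot a,\dot A)$, where
$\dot a$ is a nice $E_\alpha$-name for a stem and $\dot A$ is a nice
$P_\alpha$-name for a cub.
\end{enumerate}
Here $E_\alpha\subset_c P_\alpha$ is the Cohen poset of conditions having
only even coordinates. We put $q\leq p$ if $\dom(q)\supset\dom(p)$ and
$q\res\alpha\Vdash q(\alpha)\leq p(\alpha)$ for all $\alpha\in\dom(p)$.
Given a generic filter $G$, let $G_\lambda=G\cap P_\lambda$ and
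$W_\lambda=V[G_\lambda]$.
\end{definition}

\begin{lemma}\label{factor}
Let $\mu\leq\lambda\leq\omega_2$. In $W_\mu$, the quotient
$P_\lambda/G_\mu$ is a projection of the product of its Cohen part with a
countably closed poset. Consequently:
\begin{enumerate}
\item every countable sequence of elements of $V$ that lies in $W_\lambda$
lies in $V[G\cap E_\lambda]$, and so $\omega_1$ is preserved;
\item every ccc poset of $W_\mu$ is ccc in $W_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) follows from the case $\mu=0$ by (F1), and clause (2) follows by
(F2). We argue by induction on $\lambda$. So we may assume that
$\mu<\lambda$ and that (1) holds at all stages below $\lambda$.

The quotient consists of the $p\in P_\lambda$ with
$\dom(p)\cap\mu=\emptyset$, where $q\leq p$ means that
$g\cup q\leq g\cup p$ for some $g\in G_\mu$. Let $E$ be its subposet of
conditions with only even coordinates, and $T$ its subposet of conditions
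with only odd ones. A missing odd coordinate is read as
$(\emptyset,\omega_1)$.

The map $(s,t)\mapsto s\cup t$ on $E\times T$ preserves order. To see that
it is a projection, suppose that $g\in G_\mu$ witnesses
$s'\cup t'\leq s\cup t$. For $\alpha\in\dom(t')$, let $t''(\alpha)$ be a
name that equals $t'(\alpha)$ if $s'\res\alpha$ is in the generic filter,
and equals $t(\alpha)$ otherwise. Its stem can be taken to be an
$E_\alpha$-name. Clearly $s'\cup t''\leq s'\cup t'$. Consider a generic
filter containing $g\cup t''\res\alpha$. If it contains $s'\res\alpha$,
then it contains $g\cup(s'\cup t')\res\alpha$, and hence
$t''(\alpha)=t'(\alpha)\leq t(\alpha)$. Otherwise
$t''(\alpha)=t(\alpha)$. Thus $(s',t'')\leq(s,t)$, as required.

Now take a descending $\omega$-sequence from $T$ in $W_\mu$. By (1), it has
an $E_\mu$-name $\langle\dot t_n:n<\omega\rangle$. Since $E_\mu$ is ccc,
one countable set $X\in V$ of odd ordinals in $[\mu,\lambda)$ covers all
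the possible domains. For $\alpha\in X$, let $t(\alpha)=(\dot a,\dot A)$.
Here $\dot a$ names the closure of the union of the stems of the
$\dot t_n(\alpha)$, and $\dot A$ names the intersection of their cubs. As
$E_\mu\subset E_\alpha$, we can take $\dot a$ to be an $E_\alpha$-name, so
$t\in T$.

Let $g\in G_\mu$ force that the sequence is descending. We check by
induction on $\alpha$ that
$g'\cup t\res\alpha\leq g'\cup u\res\alpha$ whenever $g'\leq g$ forces some
$\dot t_n$ to equal $u$. Limit steps are immediate. If the claim holds at
$\alpha\in X$, then a generic filter containing $g\cup t\res\alpha$
contains every $\dot t_n\res\alpha$. The $\dot t_n(\alpha)$ therefore
descend in $\mathscr J$, and $t(\alpha)$ is below all of them. This is the
claim at $\alpha+1$. Hence $t$ is a lower bound of the given sequence.
\end{proof}

By (1), the requirement that stems have Cohen names excludes no condition
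of $\mathscr J$. So for even $\lambda<\omega_2$ we have
$W_{\lambda+2}=W_\lambda[c][C]$. Here $c$ is
$\Fn(\omega_1,\omega)$-generic over $W_\lambda$, and $C$ is generic for the
Jensen poset of $W_\lambda[c]$.

\begin{lemma}\label{cc}
Each $P_\lambda$ satisfies the $\aleph_2$-cc and has cardinality at most
$\kappa$. Every set of at most $\aleph_1$ ordinals in $W_{\omega_2}$
belongs to $W_\lambda$ for some $\lambda<\omega_2$.
\end{lemma}

\begin{proof}
By CH, for $\alpha<\omega_2$ there are only $\aleph_1$ nice
$E_\alpha$-names for stems. By CH again, among $\aleph_2$ conditions we can
find $\aleph_2$ whose domains form a $\Delta$-system. Two of these have the
same Cohen conditions and the same stem names on the root. Intersecting
their cubs gives a common extension. The bound on $|P_\lambda|$ follows by
induction, since $\kappa^{\aleph_1}=\kappa$. Finally, a set of $\aleph_1$
ordinals has a name involving only $\aleph_1$ conditions, and these lie in
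one $P_\lambda$ with $\lambda<\omega_2$.
\end{proof}

\section{S-space tasks}

\begin{definition}
Let $\mathcal U=\langle U_\eta:\eta<\omega_1\rangle$, where
$\eta\in U_\eta\subset\eta+1$. For finite $F\subset\omega_1$, put
$U_F=\bigcup_{\eta\in F}U_\eta$. We call $\mathcal U$ a \emph{task} if for
every uncountable $A\subset\omega_1$ there is a $\delta<\omega_1$ such that
no $U_F$ contains $A\cap\delta$. A set $Y\subset\omega_1$ is
\emph{discrete} for $\mathcal U$ if $U_\eta\cap Y=\{\eta\}$ for all
$\eta\in Y$.
\end{definition}

A task is also a task in every inner model that contains it and has the
same $\omega_1$.

\begin{lemma}\label{reduce}
If every task has an uncountable discrete set, then there are no S-spaces.
\end{lemma}

\begin{proof}
In an S-space, take an open cover with no countable subcover. Choose
members $O_\eta$ of the cover and points
$x_\eta\in O_\eta\setminus\bigcup_{\xi<\eta}O_\xi$, for $\eta<\omega_1$.
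Let $N_\eta$ be an open neighborhood of $x_\eta$ with
$\overline{N_\eta}\subset O_\eta$, and put
$U_\eta=\{\xi:x_\xi\in N_\eta\}$.

If $A$ is uncountable, then $\{x_\xi:\xi\in A\cap\delta\}$ is dense in
$\{x_\xi:\xi\in A\}$ for some $\delta$. No $U_F$ contains $A\cap\delta$,
because the closed set $\bigcup_{\eta\in F}\overline{N_\eta}$ contains only
countably many $x_\xi$. So $\mathcal U$ is a task. An uncountable discrete
set for $\mathcal U$ would give a nonseparable subspace.
\end{proof}

In the next two lemmas, $n\geq1$ and
$\mathcal U^0,\dots,\mathcal U^{n-1}$ are tasks, not necessarily distinct.
A \emph{tuple} is a strictly increasing element of $\omega_1^n$. A tuple
$x$ \emph{escapes} a finite set $F$ if $x_k\notin U^k_F$ for all $k<n$. A
set of tuples is \emph{rich} if every finite $F\subset\omega_1$ is escaped
by one of its members.

\begin{lemma}\label{tree}
If a set $\mathcal K$ of tuples meets $D^n$ for every cub $D$, then it has
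a countable rich subset.
\end{lemma}

\begin{proof}
Call a sequence of length $n$ good if it is in $\mathcal K$. Call a shorter
sequence $z$ good if the set
$S_z=\{\eta:z^\frown\eta\text{ is good}\}$ is uncountable.

Take a continuous chain of countable elementary submodels $M_\xi$ of
$H(\omega_2)$ that contain $\mathcal K$, such that
$D=\{M_\xi\cap\omega_1:\xi<\omega_1\}$ is a cub. Let
$y\in\mathcal K\cap D^n$. Suppose that $y\res(k+1)$ is good, and choose
$\xi$ with $M_\xi\cap\omega_1=y_k$. Then $S_{y\res k}$ belongs to $M_\xi$
and has the element $y_k\notin M_\xi$. So it is uncountable, and $y\res k$
is good. It follows that the empty sequence is good.

For each good $z$ of length $k<n$, choose a countable $S_z'\subset S_z$
that is contained in no $U^k_F$. The tuples $x$ with
$x_k\in S'_{x\res k}$ for all $k<n$ form a countable subset of
$\mathcal K$. Given $F$, we find one that escapes $F$ by choosing its
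entries in turn.
\end{proof}

For the rest of this section, let $R$ be a ccc poset in a model $W$. Let
$c$ be $\Fn(\omega_1,\omega)$-generic over $W$, let $C$ be generic over
$W[c]$ for the Jensen poset $J$ of $W[c]$, and let $H$ be $R$-generic over
$W[c][C]$. By (F2), all these models have the same $\omega_1$. We say that
a task of $W[c][C][H]$ is \emph{old} if it belongs to $W[H]$.

\begin{lemma}\label{trick}
Suppose that the tasks $\mathcal U^k$ are old. In $W[c][C][H]$, let
$\mathcal H\subset C^n$ be a set of tuples whose first entries are
unbounded in $\omega_1$. Then $\mathcal H$ has a countable rich subset.
\end{lemma}

\begin{proof}
By the product lemma, $W[c][C][H]$ is a $J$-extension of
$W^*=W[c][H]=W[H][c]$. Work in $W^*$, and let $j_0\in J$ be any condition
forcing that $\dot{\mathcal H}$ is as in the statement. It suffices to find
an extension of $j_0$ that forces the conclusion.

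For $j\leq j_0$, let $\mathcal K_j$ be the set of tuples that some
extension of $j$ forces into $\dot{\mathcal H}$. Every cub $D\in W^*$
contains a cub of $W[c]$, so $C\setminus D$ is forced to be countable.
Hence $\mathcal K_j$ meets $D^n$. By Lemma \ref{tree}, we can choose a
countable set $Z(j)$ of pairs $(j',x)$ such that $j'\leq j$,
$j'\Vdash x\in\dot{\mathcal H}$, and the tuples $x$ occurring in $Z(j)$
form a rich set.

Apply (F4) to the ccc extension $W^*$ of $W[c]$. We get a sequence
$\langle j_m:m<\omega\rangle\in W[c]$ of extensions of $j_0$, starting with
$j_0$, that lists every condition occurring in any $Z(j_m)$. The sets
\[
 Z=\{(m,l,x):(j_l,x)\in Z(j_m)\}
 \quad\text{and}\quad \{(m,l):j_l\leq j_m\}
\]
are countable, so both lie in $W[H][c\res\gamma]$ for some
$\gamma<\omega_1$. The function $r(i)=c(\gamma+i)$ is a Cohen real over
this model. Put $m_0=0$ and
\[
 m_{i+1}=\begin{cases} r(i)&\text{if } j_{r(i)}\leq j_{m_i},\\
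 m_i&\text{otherwise.}\end{cases}
\]
The descending sequence $\langle j_{m_i}:i<\omega\rangle$ belongs to
$W[c]$, so it has a lower bound in $J$. This lower bound forces
$\dot{\mathcal H}$ to contain the countable set
\[
 \mathcal H_0=\{x:(m_i,m_{i+1},x)\in Z\text{ for some }i\}.
\]

To see that $\mathcal H_0$ is rich, fix $F$. A Cohen condition of length
$i$ determines $m_i$. There is a triple $(m_i,l,x)\in Z$ in which $x$
escapes $F$, and extending the condition by $r(i)=l$ puts $x$ into
$\mathcal H_0$. The conditions obtained in this way form a dense set. Since
the tasks are old, this set lies in $W[H][c\res\gamma]$, and so $r$ meets
it.
\end{proof}

\begin{corollary}\label{product}
In $W[c][C][H]$, let $\mathcal U^i$ $(i\in I)$ be old tasks. Let $X_i$
$(i\in I)$ be uncountable subsets of $C$, any two of which have countable
intersection. Then some ccc poset of cardinality at most $|I|+\aleph_1$
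adds an uncountable discrete set for every $\mathcal U^i$.
\end{corollary}

\begin{proof}
Let $Q_i$ be the set of finite subsets of $X_i$ that are discrete for
$\mathcal U^i$, ordered by $\supset$. We first show that
$\prod_{i\in I_0}Q_i$ is ccc for each finite $I_0\subset I$.

View its conditions as finite subsets of $I_0\times C$, and suppose that
there is an uncountable antichain. Two conditions are incompatible exactly
when their union contains pairs $(i,\xi)$ and $(i,\eta)$ with $\xi<\eta$
and $\xi\in U^i_\eta$. So, after passing to a $\Delta$-system and deleting
its root, we have an uncountable antichain of disjoint conditions. All but
countably many of them use only ordinals above every intersection
$X_i\cap X_{i'}$ with $i\neq i'$ in $I_0$. Such a condition uses no ordinal
twice. We may therefore assume that the conditions are the sets
$\{(i_k,x_k):k<n\}$, where $n$ and the $i_k$ are fixed and $x$ ranges over
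a set $\mathcal H$ of tuples with unbounded first entries.

Apply Lemma \ref{trick} to
$\mathcal U^{i_0},\dots,\mathcal U^{i_{n-1}}$ to get a countable rich
$\mathcal H_0\subset\mathcal H$. Choose $y\in\mathcal H$ lying above all
members of $\mathcal H_0$, and then $x\in\mathcal H_0$ that escapes
$\{y_0,\dots,y_{n-1}\}$. The conditions given by $x$ and $y$ are
compatible, a contradiction.

Some $q_i\in Q_i$ forces the union of the generic filter to be uncountable.
Otherwise, by the ccc, one countable ordinal would be forced to bound this
union, although every singleton from $X_i$ is a condition. By (F3), the
finite support product of the posets $\{q\in Q_i:q\leq q_i\}$ is as
required.
\end{proof}

\section{Building the final model}

\begin{theorem}\label{main}
Assume GCH, and let $\kappa$ be a cardinal with $\cf(\kappa)\geq\aleph_2$.
There is a cofinality preserving forcing extension in which there are no
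S-spaces, $\MA_{\aleph_1}$ holds, and $\mathfrak c=\kappa$. If $\kappa$ is
regular, then $\kappa^{<\kappa}=\kappa$ holds there too.
\end{theorem}

\begin{proof}
Let $V$, the sets $A_i$, and the models $W_\lambda$ be as in Section 2. In
$W_{\omega_2}$ we build a continuous $\subset_c$-chain of ccc posets
$R_\lambda$ of cardinality at most $\kappa$, indexed by the even
$\lambda\leq\omega_2$. We arrange that the chain up to and including
$R_\lambda$ belongs to $W_\lambda$. By Lemma \ref{factor}(2), each
$R_\lambda$ remains ccc in all the later models. Let $R_0$ be trivial, and
take unions at limits, using (F3).

Suppose that $R_\lambda$ is given, and write
$W_{\lambda+2}=W_\lambda[c][C]$. If $H$ is $R_\lambda$-generic over
$W_{\lambda+2}$, then $2^{\aleph_1}=\kappa$ in $W_{\lambda+2}[H]$. Over
this model, perform the following two forcings in succession.
\begin{enumerate}
\item List the tasks that belong to $W_\lambda[H]$ as $\mathcal U^i$, for
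$i\in I\subset\kappa$. Let $X_i$ be the image of $A_i$ under the increasing
enumeration of $C$. Force with the poset of Corollary \ref{product}.
\item List the partial orders on subsets of $\omega_1$ that belong to
$W_\lambda[H]$. Run through the list with finite supports, forcing with
each one that is still ccc when its turn comes.
\end{enumerate}
Let $R_{\lambda+2}\in W_{\lambda+2}$ be $R_\lambda$ followed by (1) and
(2). It is ccc, and it can be taken to have cardinality at most $\kappa$.
We always use the least suitable $P_{\lambda+2}$-name in a well-ordering
fixed in $V$. This ensures that, at a limit $\lambda$, the chain
constructed so far lies in $W_\lambda$.

Now let $H$ be $R_{\omega_2}$-generic over $W_{\omega_2}$, and put
$H_\lambda=H\cap R_\lambda$. A nice name for a subset of $\omega_1$
involves only $\aleph_1$ conditions, all in some $R_\mu$ with
$\mu<\omega_2$. By Lemma \ref{cc}, the name belongs to some $W_\lambda$
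with $\lambda<\omega_2$. Thus every subset of $\omega_1$ in
$W_{\omega_2}[H]$ lies in $W_\lambda[H_\lambda]$ for some even
$\lambda<\omega_2$.

In particular, every task of the final model lies in some
$W_\lambda[H_\lambda]$. It is a task in $W_{\lambda+2}[H_\lambda]$, so step
(1) gave it an uncountable discrete set. By Lemma \ref{reduce}, there are
no S-spaces. Likewise, a ccc partial order on a subset of $\omega_1$ lies,
together with any $\aleph_1$ given dense sets, in some
$W_\lambda[H_\lambda]$. It is ccc in every intermediate model that contains
it, so step (2) added a filter meeting those sets. This proves
$\MA_{\aleph_1}$.

The whole forcing over the GCH model preserves $\omega_1$, satisfies the
$\aleph_2$-cc, and has a dense subset of cardinality $\kappa$. So it
preserves cofinalities. Counting names gives $2^{\aleph_1}=\kappa$, and
also $\kappa^{<\kappa}=\kappa$ when $\kappa$ is regular. Finally,
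$\MA_{\aleph_1}$ implies that $\mathfrak c=2^{\aleph_1}$.
\end{proof}

\section{Martin's Axiom}

If $\kappa>\aleph_2$, then Martin's Axiom fails in the model just built.
Indeed, stage $\lambda$ adds a Cohen real over $W_\lambda[H_\lambda]$, and
every Borel code lies in one of these models. So there is a nonmeager set
of size $\aleph_2$. The longer iteration of \cite{DS} is not subject to
this limitation, but we now show that the argument given there does not
work as written. Statement numbers refer to the arXiv version. Nothing
above depends on this section.

The poset $P_\kappa$ of \cite{DS} continues an iteration like that of
Definition \ref{iteration} for $\kappa$ steps, over a model of GCH. For
even $\gamma$, the stem at $\gamma+1$ must be a name involving only the
Cohen coordinates in a prescribed set $I_\gamma$ of size at most
$\aleph_1$. Write $C_\gamma$ for the cub added at $\gamma+1$, and put
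\[
 \gamma(\xi,n)=\omega_2+\omega\cdot\xi+2n
 \qquad(\xi<\omega_1,\ n<\omega).
\]
The requirements in \cite{DS} allow $I_\gamma=\{\gamma\}$ for all
$\gamma=\gamma(\xi,n)$, and we make this choice. The restriction on stems
must be read as applying to the names, and not merely to their values.
Otherwise the $\aleph_1$ sequences
$\langle\min C_{\gamma(\xi,n)}:n<\omega\rangle$ would include all the reals
added by $P_{\omega_2}$, and $\aleph_2$ would be collapsed.

The following three assertions are consequences of statements in
\cite{DS}.
\begin{itemize}
\item[(A)] $P_\kappa$ preserves $\omega_1$ (2.12). Given countably many
even $\gamma$, densely many conditions force that their own stems at all
these $\gamma+1$ have at least two elements. (For one $\gamma$ this is
dense by 2.13. By 2.11 it can be achieved without changing the Cohen part,
and 2.10 combines countably many such extensions.)
\item[(B)] For a ground model task, $P_2$ forces that the poset $Q$ of
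finite discrete sets whose points are separated by $C_0$ is ccc (3.3).
\item[(C)] Every ccc poset of the $P_2$-extension is ccc in the
$P_\kappa$-extension (2.16).
\end{itemize}
The proof of \cite[Theorem 4.3]{DS} relies on 2.16, through Lemma 4.2 of
that paper.

\begin{proposition}
Assertions {\rm(A)}, {\rm(B)} and {\rm(C)} cannot all be true.
\end{proposition}

\begin{proof}
Assume (A) and (B). We first build a task by a diagonalization in the style
of \cite{HJ}. Call a countable family of disjoint two-element subsets of
$\omega_1$ a \emph{matching}. Using CH, list the matchings as
$\mathcal A_\alpha$ $(\alpha<\omega_1)$. List the countably infinite
subsets of $\omega_1$ as $Y_\alpha$ $(\omega\leq\alpha<\omega_1)$, with
$Y_\alpha\subset\alpha$. Recursively choose $B_\eta\subset\eta$ so that:
\begin{itemize}
\item[(a)] for $\alpha\leq\eta$, only finitely many members of
$\mathcal A_\alpha$ are subsets of $B_\eta$;
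\item[(b)] for $\omega\leq\alpha\leq\eta$ and finite
$F\subset[\alpha,\eta]$, the set
$Y_\alpha\cap\bigcap_{\zeta\in F}B_\zeta$ is infinite.
\end{itemize}
For finite $\eta$ take $B_\eta=\emptyset$. At an infinite stage $\eta$
there are countably many matchings to respect and countably many infinite
sets to meet. Pick distinct points one at a time, visiting each of these
sets infinitely often. Do so in such a way that none of the first $k$
matchings pairs the $k$th point with an earlier one.

Put $U_\eta=(\eta+1)\setminus B_\eta$. Given an uncountable $A$, choose
$\delta_0<\delta_1<\cdots$ with
$Y_{\delta_{k+1}}\subset A\setminus\delta_k$. Any finite $F$ misses some
interval $[\delta_k,\delta_{k+1})$, and then
$Y_{\delta_{k+1}}\not\subset U_F$ by (b). So $\mathcal U$ is a task. Let
$Q$ be the corresponding poset from (B).

In the $P_\kappa$-extension, define a partial function $v$ on $\omega_1$ as
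follows. Put $v(\xi)=e$ if, for all but finitely many $n$, the first two
elements of $C_{\gamma(\xi,n)}$ form the set $e$. We claim that each
$v\res\xi$ is in the ground model. Below a condition given by (A), for
$\zeta<\xi$, the first two elements of $C_{\gamma(\zeta,n)}$ are given by a
name $\dot e_{\zeta,n}$ involving only the Cohen coordinate
$\gamma(\zeta,n)$. These coordinates are added with finite supports. Hence
$v(\zeta)=e$ exactly when, for all but finitely many $n$, the empty Cohen
condition forces $\dot e_{\zeta,n}=e$. This proves the claim.

Let $\mathcal H$ be the set of those values $v(\xi)$ that belong to $Q$ and
lie above all earlier values of $v$. By the claim, every countable subset
of $\mathcal H$ is contained in a ground model matching.

Moreover, $\mathcal H$ is uncountable. Given $p$, take any $\xi$ so large
that $\dom(p)$ misses $[\gamma(\xi,0),\gamma(\xi+1,0))$. Extend $p$ below
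$\gamma(\xi,0)$ so as to decide $v\res\xi$ and to force $e\in Q$, for some
pair $e$ lying above all values of $v\res\xi$. Such pairs exist because, by
(B), no uncountable set of singletons is an antichain. Now place
$(e,\omega_1)$ at every coordinate $\gamma(\xi,n)+1$. The resulting
condition forces $v(\xi)=e\in\mathcal H$.

By (a), we can recursively choose increasing pairs $e_\xi\in\mathcal H$,
for $\xi<\omega_1$, such that $U_{\max e_\xi}$ meets all but finitely many
$e_\zeta$ with $\zeta<\xi$. Each $e_\xi$ is then compatible in $Q$ with
only finitely many of its predecessors. The pressing down lemma yields an
uncountable antichain, so (C) fails.
\end{proof}

We do not see how a different choice of the sets $I_\gamma$ could help,
since under GCH any $\aleph_3$ of them include an uncountable
$\Delta$-system. We therefore leave the following unanswered.

\begin{question}
Is the nonexistence of S-spaces consistent with Martin's Axiom and
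$\mathfrak c>\aleph_2$?
\end{question}

\end{document}
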